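\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp stable ranges]{Sharp stable ranges for modified higher $q,t$-Catalan numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The higher $q,t$-Catalan numbers count, by degree, the minimal generators of the $m$-th power of the ideal generated by alternating polynomials in two sets of $n$ variables. Lee, Li, and Loehr showed that a modification of these polynomials converges to the generating function for partitions. We extend this to any number of sets of variables. For every $m$ and $n$ we find the exact order of agreement with the generating function for colored partitions with parts less than $n$, and we give explicit minimal generators up to that order. For two sets of variables we bound every coefficient by the number of partitions in a rectangle and determine all cases of equality. This proves a conjecture of Lee, Li, and Loehr.
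\end{abstract}
\maketitle

\section{Introduction}
Garsia and Haiman \cite{GH} defined the higher $q,t$-Catalan numbers $AC_n^{(m)}(q,t)$ as sums of rational functions, and Haiman \cite{H01,H02} proved that they count minimal generators of powers of the diagonal ideal of $(\C^2)^n$. Put $N=m\binom n2$. Lee, Li, and Loehr \cite[Theorem 1.1]{LLL} showed that
\begin{equation}\label{eq:LLL}
\lim_{n\to\infty}q^{N}AC_n^{(m)}(q^{-1},t)=\prod_{j\ge1}(1-tq^j)^{-1}.
\end{equation}
They also showed \cite[Theorem 1.3]{LLL} that the coefficient of $q^{d_1}t^{d_2}$ is a partition number whenever the \emph{deficit} $k=N-d_1-d_2$ is at most $n-6$. Related work falls into three groups.

$\bullet$ \emph{Equivalence of definitions.} Mellit's rational shuffle theorem \cite{M} implies that the algebraic and combinatorial definitions listed in \cite{LLL} all agree. Our results for two sets of variables therefore apply to each of them.

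$\bullet$ \emph{Terms of small deficit.} For $m=1$, Bergeron and Chen \cite{BC} found bases in low degree, Lee and Li \cite{LL} determined when the coefficients are unrestricted partition numbers, and Hawkes \cite{Ha2} gave a formula for $k\le 2n-8$. For general $m$, the case $n\le4$ is treated in \cite{LLL2}. Partitions with bounded parts, and deficits of order $mn$, appear in the string decompositions of Hawkes \cite{Ha1}, who conjectured a formula and proved it for $k\le20$.

$\bullet$ \emph{More sets of variables.} These have been studied in \cite{BP,B,E1}. We know of no analogue of the Garsia--Haiman formula in this setting, and Ercan \cite{E2} has found counterexamples to Haiman's conjectures in every dimension greater than two.

Our first main result gives the optimal finite form of \eqref{eq:LLL} in any number of sets of variables. Our second main result treats all bidegrees at once when there are two sets.

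Fix $r\ge1$, and take $n$ points $z_i=(x_i,y_i^{(1)},\dots,y_i^{(r)})$, $0\le i\le n-1$. Let $I\subset\C[z_0,\dots,z_{n-1}]$ be the ideal generated by the polynomials that alternate under permutations of the points. Let $\m$ be the ideal generated by all the variables, and put $M^{(m)}=I^m/\m I^m$. We write $AC_n^{(m)}(q,t_1,\dots,t_r)$ for the Hilbert series of $M^{(m)}$, where $q$ records the degree in $x$ and $t_c$ the degree in $y^{(c)}$. The classical case is $r=1$.

\begin{thm}\label{thm:A}
For all $r,m\ge1$ and $n\ge2$,
$$q^{N}AC_n^{(m)}(q^{-1},t_1,\dots,t_r)\equiv\prod_{c=1}^r\prod_{j=1}^{n-1}\frac1{1-t_cq^j}\pmod{q^{m(n-1)+1}}.$$
The exponent is optimal for all $r,m,n$: the coefficients of $q^{m(n-1)+1}$ on the two sides are different.
\end{thm}

Explicit minimal generators in this range are given in Theorem \ref{thm:basis}. For example, when $r=1$, $m=2$, and $n=3$, the left side is
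$$1+qt+q^2(t+t^2)+q^3(t^2+t^3)+q^4(t^2+t^3+t^4)+q^5(t^4+t^5)+q^6t^6,$$
and the first missing term is $q^5t^3$. Letting $n$ grow, we obtain the following.

\begin{cor}
For all $r,m\ge1$,
$$\lim_{n\to\infty}q^{m\binom n2}AC_n^{(m)}(q^{-1},t_1,\dots,t_r)=\prod_{c=1}^r\prod_{j\ge1}(1-t_cq^j)^{-1}.$$
\end{cor}

Let $p(\delta,k)$ count the partitions of $k$ into at most $\delta$ parts, and let $p_n(\delta,k)$ count those whose parts are at most $n-2$.

\begin{thm}\label{thm:B}
Let $r=1$, $m\ge1$, and $n\ge2$. Let $d_1,d_2,k\ge0$ satisfy $d_1+d_2+k=N$, and put $\delta=\min(d_1,d_2)$. Then
$$\dim M^{(m)}_{d_1,d_2}\le p_n(\delta,k).$$
The inequality is strict if and only if
$$\delta>m\quad\text{and}\quad m(n-2)\le k\le\delta(n-2).$$
\end{thm}

Thus the range $k\le n-6$ of \cite{LLL} becomes $k<m(n-2)$. For $m=1$ we recover the cases of equality found in \cite{LL}. For $m\ge2$ we obtain the conjecture that closes \cite[\S5]{LLL}.

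\begin{cor}\label{cor:conj}
Let $r=1$, let $m,n\ge2$, and let $d_1,d_2,k$ be positive integers with sum $N$. Then $\dim M^{(m)}_{d_1,d_2}\le p(\delta,k)$, with equality if and only if $k\le n-2$.
\end{cor}

The proof of the congruence in Theorem \ref{thm:A} is elementary and uses no geometry. It builds on two ideas of Lee and Li \cite{LL}: a map from $M^{(1)}$ to a polynomial ring, and the factorization of determinants into blocks that can be permuted. Theorem \ref{thm:B} uses Haiman's results on the Hilbert scheme. The inequality alone follows quickly from those results; for $m=1$ it is dual to his operator theorem \cite{H02} (compare also the filtrations in \cite{GORS,Ma}). The main content of Theorem \ref{thm:B} is the exact set of equality.

In \S2 we fix notation and define the map to a polynomial ring. In \S3 we study products of determinants that are linear in the $y$-variables. In \S4 we prove the congruence in Theorem \ref{thm:A}. In \S5 we prove Theorem \ref{thm:B} and the optimality in Theorem \ref{thm:A}. In \S6 we state what remains open for $r\ge2$.

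\section{Notation and Background for $AC_n^{(m)}$}
\subsection{Notation}
\begin{itemize}
\item Let $S_+$ be the ideal of $\C[x,y^{(1)},\dots,y^{(r)}]$ generated by the variables. A monomial in $S_+$ is \emph{pure} if it is a power of $x$, and \emph{mixed} otherwise. It is \emph{linear} if its total degree in the $y$-variables is at most $1$.

\item For $\nu\ge0$, let $P_\nu=\C[z_1,\dots,z_\nu]$. We again write $\m$ for its homogeneous maximal ideal. For \emph{columns} $f_1,\dots,f_\nu\in P_\nu\otimes S_+$, put
$$[f_1,\dots,f_\nu]=\det\big(f_j(z_i)\big)_{1\le i,j\le\nu}.$$
Let $J_\nu\subset P_\nu$ be the ideal generated by these determinants, and let $M_\nu=J_\nu/\m J_\nu$. In particular $M_0=\C$. A determinant is \emph{linear} if its columns are linear monomials.

\item Put $\Delta_\nu=[x,x^2,\dots,x^\nu]=\prod_ix_i\prod_{i<j}(x_j-x_i)$ and $Q_b=\prod_{l=1}^b(x-x_l)$.

\item For $H\in P_b$ and $X=\{i_1<\dots<i_b\}$, write $H_X=H(z_{i_1},\dots,z_{i_b})$ and $\Delta_X=(\Delta_b)_X$.

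\item For nonempty $T\subset\{1,\dots,\nu\}$ and $f\in P_\nu\otimes S_+$, define the divided difference
$$f[T]=\sum_{i\in T}\frac{f(z_i)}{x_i\prod_{l\in T\setminus\{i\}}(x_i-x_l)}.$$
If $f\in S_+$, then $f[T]=[x,\dots,x^{|T|-1},f]_T/\Delta_T$. In particular $x^j[T]$ is the complete symmetric polynomial of degree $j-|T|$ in the $x_i$, $i\in T$. Also $((x-x_l)f)[T]=f[T\setminus\{l\}]$ if $l\in T$ and $|T|\ge2$.

\item An element $F\in J_\nu^m$ that is homogeneous in $x_1,\dots,x_\nu$ has \emph{codegree} $s(F)=m\binom{\nu+1}2-\deg_xF$. Codegrees add under multiplication.
\end{itemize}

\subsection{Determinant identities}
We first move one of the points to the origin.

\begin{lem}\label{lem:root}
If $\nu=n-1$, then $M^{(m)}\cong J_\nu^m/\m J_\nu^m$, with all gradings preserved.
\end{lem}
\begin{proof}
The ideal $I$ is generated by the determinants $\det(f_j(z_i))_{0\le i,j\le\nu}$, where the $f_j$ are monomials. Put $z_i'=z_i-z_0$. Expanding in powers of $z_0$ shows that $I$ is also generated by the determinants $\det(f_j(z_i'))$. Since $z_0'=0$, such a determinant vanishes unless some $f_j$ is $1$. In that case it is, up to sign, the determinant of the remaining columns at $z_1',\dots,z_\nu'$. So $I$ is generated by a copy of $J_\nu$, in a polynomial ring that has $z_0$ as extra variables.
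\end{proof}

We use this identification from now on. The class of $[f_1,\dots,f_\nu]$ corresponds to the class of the alternant with columns $1,f_1,\dots,f_\nu$.

The class of a determinant in $M_\nu$ does not change when a column is altered by an element of $\m\otimes S_+$. We also need three identities. The first is Cramer's rule: for any column $h$ and any $i$,
\begin{equation}\label{eq:cramer}
h(z_i)\,[f_1,\dots,f_\nu]=\sum_jf_j(z_i)\,[f_1,\dots,f_{j-1},h,f_{j+1},\dots,f_\nu].
\end{equation}
The second holds for $g\in S_+$:
\begin{equation}\label{eq:power}
\sum_j[f_1,\dots,gf_j,\dots,f_\nu]=\Big(\sum_ig(z_i)\Big)[f_1,\dots,f_\nu]\in\m J_\nu.
\end{equation}
For the third, let $f_1,\dots,f_b\in P_b\otimes S_+$ and $g_1,\dots,g_c\in S_+$, and put $X'=\{b+1,\dots,b+c\}$. The matrix below is block triangular, so
\begin{equation}\label{eq:block}
[f_1,\dots,f_b,Q_bg_1,\dots,Q_bg_c]=\Delta_{b+c}\cdot\frac{[f_1,\dots,f_b]}{\Delta_b}\cdot\frac{[g_1,\dots,g_c]_{X'}}{\Delta_{X'}}.
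\end{equation}

\subsection{The map $\varphi$}
Let $A=\C[a_j^{(c)}:1\le j\le\nu,\ 1\le c\le r]$. We give $a_j^{(c)}$ \emph{weight} $j$ and \emph{color} $c$. Write $\bx=(x_1,\dots,x_\nu)$ and $Y^{(c)}(x)=\sum_ja_j^{(c)}x^j$. The substitution $y_i^{(c)}=Y^{(c)}(x_i)$ is an invertible linear change of variables over $\C(\bx)$, so it embeds $P_\nu$ in $A[\bx]$. In $A[\bx]$ every element of $J_\nu^m$ is divisible by $\Delta_\nu^m$. Define
$$\varphi:M^{(m)}\to A,\qquad\varphi(F)=(F/\Delta_\nu^m)\big|_{\bx=0}.$$
This is well defined because $\m$ maps into $(\bx)A[\bx]$. It respects products, sends codegree to weight, and sends the degree in $y^{(c)}$ to the degree in color $c$. By the Cauchy--Binet formula, for $f_1,\dots,f_\nu\in S_+$,
\begin{equation}\label{eq:phi}
\varphi[f_1,\dots,f_\nu]=\det\big(\text{coefficient of $x^i$ in }f_j(x,Y(x))\big)_{1\le i,j\le\nu}.
\end{equation}
The derivation $\sum_ix_i^j\,\partial/\partial y_i^{(c)}$ preserves $J_\nu$ and $\m$, and it corresponds to $\partial/\partial a_j^{(c)}$. Hence \emph{the image of $\varphi$ is closed under partial derivatives}.

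For $r=m=1$, setting $a_1=1$ and $a_{j+1}=\rho_j$ turns $\varphi$ into the map $\bar\varphi$ of \cite{LL}, up to sign.

\section{Products of Linear Determinants}
Here we show that $\varphi$ loses no information on products of linear determinants. The statement is a case of the freeness of global Demazure modules \cite{DFF} (see also \cite{FL}). We give a direct proof, using products of Vandermonde determinants of the kind studied in \cite{LiLi}.

Let $L\subset A[\bx]$ be the $\C[\bx]$-module generated by the quotients $F_1\cdots F_m/\Delta_\nu^m$, where the $F_i$ are linear determinants. Thus $\Delta_\nu^mL\subset J_\nu^m$. Every $\Phi\in A[\bx]$ can be written as a polynomial in the $y_i^{(c)}$ over $\C(\bx)$. Let $L'$ consist of those $\Phi$ that, for each $i$, have total degree at most $m$ in $y_i^{(1)},\dots,y_i^{(r)}$. Clearly $L\subset L'$.

\begin{prop}\label{prop:linear}
We have $L=L'$ and $L\cap(\bx)A[\bx]=(\bx)L$.
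\end{prop}
\begin{proof}
Both modules are graded by the degrees in the colors. We first take $r=e$ and treat the part of degree one in each color, which we mark with a subscript $1$. Let $\mathcal F$ be the set of maps $f:\{1,\dots,e\}\to\{1,\dots,\nu\}$ whose fibers have at most $m$ elements. Over $\C(\bx)$, the module $L_1'$ lies in the span of the monomials $\prod_cy^{(c)}_{f(c)}$ with $f\in\mathcal F$. So its rank is at most $|\mathcal F|$.

We claim that the image of $L_1$ in $A_1$ under $\bx\mapsto0$ has dimension at least $|\mathcal F|$. Identify $A_1$ with $\C[u_1,\dots,u_e]/(u_1^\nu,\dots,u_e^\nu)$ by
$$\prod_ca^{(c)}_{\nu-w_c}\longleftrightarrow\prod_cu_c^{w_c}.$$
By \eqref{eq:phi}, for colors $c_1<\dots<c_b$ with $b\le\nu$, the element
$$\varphi[x,\dots,x^{\nu-b},y^{(c_1)}x^{p_1},\dots,y^{(c_b)}x^{p_b}]$$
corresponds to $\pm\prod_iu_{c_i}^{p_i}\prod_{i<j}(u_{c_j}-u_{c_i})$. So the image contains every monomial multiple of
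$$V_\beta=\prod_{c'<c,\ \beta(c')=\beta(c)}(u_c-u_{c'}),$$
for any map $\beta:\{1,\dots,e\}\to\{1,\dots,m\}$ whose fibers have at most $\nu$ elements. In the lexicographic order with $u_e>\dots>u_1$, the leading monomial of $V_\beta$ is $u^v$, where $v_c=|\{c'<c:\beta(c')=\beta(c)\}|$.

Let $f\in\mathcal F$, and put $\beta(c)=1+|\{c'<c:f(c')=f(c)\}|$. For each $c$, list the $\nu$ fibers of $f|_{\{1,\dots,c-1\}}$ by decreasing size, breaking ties by their labels. Let $w_c\le\nu-1$ be the number of fibers listed before the fiber over $f(c)$. The sequence $w$ determines $f(1),f(2),\dots$ in turn. Moreover, $v_c$ is the number of listed fibers of size at least $\beta(c)$, while the fiber over $f(c)$ has size $\beta(c)-1$. Hence $v_c\le w_c$. The elements $u^{w-v}V_\beta$ therefore have distinct leading monomials $u^w$, none of which vanishes in the quotient ring. This proves the claim.

Choose $|\mathcal F|$ homogeneous elements of $L_1$ with independent images in $A_1$. By the graded Nakayama lemma they generate a direct summand $L''$ of the free module $A_1[\bx]$, of rank $|\mathcal F|$. The quotient $L_1'/L''$ is a torsion submodule of the free module $A_1[\bx]/L''$, so it is zero. Thus $L_1=L_1'$ is a direct summand, and both assertions hold in this degree.

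Now let $r$ be arbitrary, and let $\Phi\in L'$ have degree $\alpha_c$ in color $c$. Replace color $c$ by a sum of $\alpha_c$ new colors, and extract the part $\Phi_1$ of degree one in each new color. This polarization is $\C[\bx]$-linear and does not raise the degree at any point, so $\Phi_1\in L_1'=L_1$. Identifying the new colors with the old ones maps $L_1$ into $L$ and sends $\Phi_1$ to $(\prod_c\alpha_c!)\Phi$. Hence $\Phi\in L$. If $\Phi\in(\bx)A[\bx]$, then $\Phi_1\in(\bx)L_1$, and so $\Phi\in(\bx)L$.
\end{proof}

\section{Limits in Any Number of Sets of Variables}
In this section we show that linear determinants suffice in codegree at most $m\nu$. We first make $\bigoplus_\nu M_\nu$ into a commutative algebra and factor determinants into primes. The key step is the Peeling Lemma (Lemma \ref{lem:peel}), which settles the case $m=1$. An exchange of columns between two factors then gives all $m$.

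The following lemma is a form of the Minors Permuting Lemma of \cite{LL}.

\begin{lem}\label{lem:product}
There is a commutative and associative product $*$ on $\bigoplus_{\nu\ge0}M_\nu$ such that
\begin{equation}\label{eq:star}
[f_1,\dots,f_b]*[g_1,\dots,g_c]=[f_1,\dots,f_b,x^bg_1,\dots,x^bg_c].
\end{equation}
Codegrees add under $*$. For $H\in J_b$, $H'\in J_c$, and any decomposition $X\sqcup X'=\{1,\dots,b+c\}$ with $|X|=b$, the polynomial
\begin{equation}\label{eq:split}
\Delta_{b+c}\cdot\frac{H_X}{\Delta_X}\cdot\frac{H'_{X'}}{\Delta_{X'}}
\end{equation}
lies in $J_{b+c}$ and represents $H*H'$.
\end{lem}
\begin{proof}
First take $X=\{1,\dots,b\}$. By \eqref{eq:block}, the polynomial \eqref{eq:split} lies in $J_{b+c}$. It lies in $\m J_{b+c}$ if $H\in\m J_b$ or $H'\in\m J_c$. So it defines a product, which satisfies \eqref{eq:star} because $Q_b\equiv x^b$ modulo $\m$. Associativity and the additivity of codegrees follow from \eqref{eq:star}.

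For general $X$, apply the permutation $\sigma$ that maps $\{1,\dots,b\}$ onto $X$ and its complement onto $X'$, preserving order on each. It carries the first polynomial to $\operatorname{sgn}(\sigma)$ times the second. It also acts on $M_{b+c}$ by $\operatorname{sgn}(\sigma)$, so the two classes agree. Exchanging $X$ and $X'$ gives commutativity.
\end{proof}

Put $\zeta=[x]\in M_1$ and $\eps_j(g)=[x,\dots,x^{j-1},g]\in M_j$ for $g\in S_+$. Powers of $\zeta$ are taken with respect to $*$. Let $\fa$ be the ideal of $\bigoplus_\nu M_\nu$ generated by all the $\eps_j(y^{(c)})$.

\begin{lem}\label{lem:leibniz}
If $g$ is a mixed monomial, then $\eps_j(g)\in\fa$ for all $j\ge1$.
\end{lem}
\begin{proof}
Let $g',g''\in S_+$. Apply \eqref{eq:power} to $[x,\dots,x^{j-1},g']$ with the multiplier $g''$, and exchange columns $i$ and $j$ in the $i$-th term for $i<j$. This gives
$$\eps_j(g'g'')=\sum_{i=1}^{j-1}\eps_i(g')*\eps_{j-i}(g'').$$
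Now either $g=y^{(c)}$, or $g=y^{(c)}g''$ with $g''\in S_+$.
\end{proof}

\begin{defn}
The \emph{level} of a monomial with $x$-exponent $p$ is $p$ if the monomial is pure, and $p+1$ if it is mixed. Thus a monomial lies in $x^lS_+$ exactly when its level exceeds $l$. Let $D$ be a set of $b\ge1$ monomials in $S_+$. Write $[D]$ for its determinant, defined up to sign, and $\kappa_l$ for the number of its elements of level at most $l$. We call $D$ \emph{prime} if $\kappa_b=b$ and $\kappa_l>l$ for $0<l<b$.
\end{defn}

\begin{lem}\label{lem:prime}
{\rm(i)} In $M_b$, the class $[D]$ is zero or, up to sign, a $*$-product of classes of primes.

{\rm(ii)} If $D$ is prime and has $e$ mixed elements, then
\begin{equation}\label{eq:codeg}
s([D])=e+\sum_{l=1}^{b-1}(\kappa_l-l).
\end{equation}
If $e=0$, then $[D]=\zeta$. If $e\ge1$, then $s([D])\ge b$. If $e=1$, then $[D]=\pm\eps_b(g)$ with $g$ mixed.
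\end{lem}
\begin{proof}
(i) Suppose $\kappa_l<l$ for some $l\le b$. More than $b-l$ columns lie in $x^lS_+$. Replacing the factor $x^l$ by $Q_l$ in these columns does not change the class, and it makes them vanish in the first $l$ rows. So the class is zero. If $\kappa_l=l$ for some $0<l<b$, then $[D]$ factors by \eqref{eq:star}, and we use induction on $b$.

(ii) The levels of the elements of $D$ add up to $b^2-\sum_{l<b}\kappa_l$, and this sum equals $\deg_x[D]+e$. This gives \eqref{eq:codeg}, and hence $s([D])\ge e+b-1$. At most $l$ pure monomials have level at most $l$. So $e=0$ forces $D=\{x\}$, and $e=1$ forces $x,\dots,x^{b-1}\in D$.
\end{proof}

\begin{lem}[Peeling Lemma]\label{lem:peel}
If $D\ne\{x\}$ is a prime of size $b$, then $\zeta^{\,s([D])-b}*[D]\in\fa$.
\end{lem}
\begin{proof}
By Lemmas \ref{lem:leibniz} and \ref{lem:prime}, we may assume that $D$ has $e\ge2$ mixed elements. Let $\ell\ge1$ be least such that $x^\ell\notin D$; then $\ell\le b-1$. Order the mixed elements by increasing $x$-exponent. Let $g$ be the first, and let $p$ be the $x$-exponent of the second. Since $\kappa_\ell\ge\ell+1$, at least two mixed elements have level at most $\ell$, so $p<\ell$. For $p<l<\ell$ we have $\kappa_l\ge l+2$. Hence \eqref{eq:codeg} gives
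$$s([D])\ge2+(b-1)+(\ell-1-p)=b+\ell-p.$$
It is therefore enough to show that $\zeta^{\ell-p}*[D]\in\fa$.

Put $\nu=b+\ell-p$. Every element of $D$ other than $g,x,\dots,x^p$ has the form $x^pf'$ with $f'\in S_+$. Let $G\in J_\nu$ be the determinant with the following columns:
$$g;\qquad x,\dots,x^p;\qquad\text{all the }Q_pf';\qquad Q_bx,\dots,Q_bx^{\ell-p}.$$
Its class is $\pm[D]*\zeta^{\ell-p}$. Put
$$T'=\{b+1,\dots,\nu\},\qquad T=\{1,\dots,p\}\cup T',\qquad h=Q_px^{\ell-p}.$$
Then $|T|=\ell$ and $h[T]=1$. Taking the divided difference of \eqref{eq:cramer} over $T$, we get
\begin{equation}\label{eq:expand}
G=\sum_ff[T]\,G_f,
\end{equation}
where $f$ runs over the columns of $G$, and $G_f$ is $G$ with $f$ replaced by $h$. There are three kinds of terms.

\emph{The column $f$ involves no $y$-variable.} Then $f$ is homogeneous in $x,x_1,\dots,x_b$. Its degree is not $\ell$, because $x^\ell\notin D$ and $b>\ell$. So $f[T]$ is zero or a homogeneous polynomial of positive degree, and the term lies in $\m J_\nu$.

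\emph{The column is $f=Q_pf'$ with $f'$ mixed.} Then $f[T]=f'[T']$. By \eqref{eq:block} we have $G_f=\Delta_\nu H/\Delta_b$ with $H\in J_b$. By Lemma \ref{lem:product}, the term lies in $J_\nu$ and has class $H*\eps_{\ell-p}(f')$.

\emph{The column is $f=g$.} The first $b$ columns of $G_g$ are $x,\dots,x^p$ together with elements of $Q_pS_+$. Applying \eqref{eq:block} twice gives $G_g=\Delta_\nu H_X/\Delta_X$, where $X=\{p+1,\dots,b\}$ and $H\in J_{b-p}$. The sets $X$ and $T$ are complementary. By Lemma \ref{lem:product}, the term lies in $J_\nu$ and has class $H*\eps_\ell(g)$.

All these classes belong to $\fa$ by Lemma \ref{lem:leibniz}.
\end{proof}

\begin{exmp}
Let $D=\{y^{(1)},y^{(2)}\}$. Then $b=2$, $\ell=1$, and $p=0$, and \eqref{eq:expand} gives
$$\zeta*[y^{(1)},y^{(2)}]=\eps_1(y^{(1)})*\eps_2(y^{(2)})-\eps_1(y^{(2)})*\eps_2(y^{(1)}).$$
Both sides map to $a_1^{(1)}a_2^{(2)}-a_1^{(2)}a_2^{(1)}$ under $\varphi$.
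\end{exmp}

\begin{prop}\label{prop:m1}
The space $M_\nu$ is zero in negative codegrees. In codegree $s\le\nu$ it is spanned by linear determinants. If $s\le\nu-1$, these can be chosen with all columns divisible by $x$.
\end{prop}
\begin{proof}
The first assertion follows from Lemma \ref{lem:prime}. For the others, it suffices by \eqref{eq:star} to show that the part of codegree $s\le\nu$ is spanned by the products
$$\zeta^{\nu-s}*\eps_{j_1}(y^{(c_1)})*\cdots*\eps_{j_e}(y^{(c_e)}),\qquad j_1+\dots+j_e=s.$$
We use induction on $\nu$. Consider a product of primes in $M_\nu$ of codegree $s\le\nu$, other than $\zeta^\nu$. Let $D_1,D_2,\dots$ be its factors different from $\{x\}$. The number of factors $\zeta$ is
$$\nu-\sum_i|D_i|\ \ge\ \sum_i\big(s([D_i])-|D_i|\big)\ \ge\ s([D_1])-|D_1|,$$
by Lemma \ref{lem:prime}(ii). By the Peeling Lemma, the product lies in $\fa$. Since $\eps_j(y^{(c)})$ has codegree $j$, the product is a sum of terms $H*\eps_j(y^{(c)})$, where $H\in M_{\nu-j}$ has codegree $s-j\le\nu-j$. The induction hypothesis applies to $H$.
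\end{proof}

\begin{prop}\label{prop:span}
The space $M^{(m)}$ is zero in negative codegrees. In codegree $s\le m\nu$ it is spanned by products of $m$ linear determinants.
\end{prop}
\begin{proof}
The space is spanned by products of $m$ determinants with monomial columns. By Proposition \ref{prop:m1}, a product vanishes if one of its factors has negative codegree. For the other products of codegree $s\le m\nu$, we use induction on
$$\Psi=\sum_{\text{nonlinear factors }F}\big(1+s(F)\big).$$
There is nothing to prove if $\Psi=0$, so let $F$ be a nonlinear factor. If $s(F)\le\nu$, then Proposition \ref{prop:m1} replaces $F$ by linear determinants, which lowers $\Psi$.

Suppose $s(F)>\nu$. Then another factor $G$ has $s(G)\le\nu-1$. By Proposition \ref{prop:m1} we may assume, without raising $\Psi$, that $G=[g_1,\dots,g_\nu]$ is linear and that every $g_j$ is divisible by $x$. Write $F=\pm[y^{(c)}g,f_2,\dots,f_\nu]$ with $g$ mixed. Apply \eqref{eq:cramer} to $G$ with $h=y^{(c)}$, and substitute the result in the first column of $F$:
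$$FG=\pm\sum_j[g_jg,f_2,\dots,f_\nu]\cdot[g_1,\dots,g_{j-1},y^{(c)},g_{j+1},\dots,g_\nu].$$
In each term the second factor is linear. The first factor has codegree less than $s(F)$, because $x$ divides $g_j$. So $\Psi$ drops in each term.
\end{proof}

We can now prove the congruence in Theorem \ref{thm:A}, in a more precise form. A \emph{colored partition} of $s$ is a multiset of pairs $(j_1,c_1),\dots,(j_e,c_e)$ with $j_i\ge1$, $1\le c_i\le r$, and $\sum_ij_i=s$. We list its pairs in any fixed order. If all $j_i\le\nu$, let $T_i\subset\{1,\dots,\nu\}$ consist of the residues modulo $\nu$ of the integers in the interval $(j_1+\dots+j_{i-1},\ j_1+\dots+j_i]$.

\begin{thm}\label{thm:basis}
Let $\nu=n-1$ and $0\le s\le m\nu$. Then $\varphi$ maps the part of $M^{(m)}$ of codegree $s$ isomorphically onto the part of $A$ of weight $s$. The polynomials
$$\Delta_\nu^m\prod_{i=1}^ey^{(c_i)}[T_i],$$
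one for each colored partition of $s$ with parts at most $\nu$, lie in $J_\nu^m$ and form a basis of this part of $M^{(m)}$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:span}, a class of codegree $s$ is represented by $\Delta_\nu^m\Phi$ with $\Phi\in L$. If $\varphi$ kills the class, then $\Phi\in(\bx)L$ by Proposition \ref{prop:linear}. Hence $\Delta_\nu^m\Phi\in\m J_\nu^m$, and $\varphi$ is injective in this codegree.

The divided difference $y^{(c)}[T]=\sum_ja_j^{(c)}\,x^j[T]$ lies in $A[\bx]$ and reduces to $a^{(c)}_{|T|}$ at $\bx=0$. It is a linear form in the $y_l^{(c)}$ with $l\in T$. Since $s\le m\nu$, each index lies in at most $m$ of the sets $T_i$. Therefore $\prod_iy^{(c_i)}[T_i]\in L'=L$. So the displayed polynomial lies in $J_\nu^m$, and $\varphi$ sends it to $\prod_ia^{(c_i)}_{j_i}$. These monomials form a basis of the part of $A$ of weight $s$.
\end{proof}

The Hilbert series of $A$ is the product in Theorem \ref{thm:A}, so the congruence follows. We also obtain part of the decomposition of $M^{(m)}$ under $GL_{r+1}$.

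\begin{cor}\label{cor:schur}
For $0\le s\le m(n-1)$, the multiplicity in $M^{(m)}$ of the irreducible $GL_{r+1}$-module with highest weight $(N-s,\lambda)$ is the coefficient of $q^s\,s_\lambda(t_1,\dots,t_r)$ in $\prod_{c=1}^r\prod_{j=2}^{n-1}(1-t_cq^j)^{-1}$.
\end{cor}
\begin{proof}
The highest weight vectors are the highest weight vectors for $GL_r$ that are killed by all the operators $\sum_ix_i\,\partial/\partial y_i^{(c)}$. These operators lower the codegree by one and correspond to $\partial/\partial a_1^{(c)}$. By Theorem \ref{thm:basis}, their common kernel in codegree $s$ corresponds to the polynomials of weight $s$ in the $a_j^{(c)}$ with $j\ge2$.
\end{proof}

\section{All Coefficients for Two Sets of Variables}
Throughout this section $r=1$ and $\nu=n-1$, and we drop the colors. We prove the upper bound first, then find monomials outside the image of $\varphi$, and then compute the terms of deficit less than $m(n-2)$. We use the following published results; see also \cite[\S7]{LLL}.

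\begin{itemize}
\item[(H1)] The punctual Hilbert scheme $Z_n$, which parametrizes ideals $\mathfrak b\subset\C[x,y]$ of colength $n$ supported at the origin, is irreducible and reduced \cite{Br,H98}.
\item[(H2)] Let $\mathcal O(1)$ be the line bundle on $Z_n$ with fibers $\bigwedge^n(\C[x,y]/\mathfrak b)$. Sending the alternant with columns $f_0,\dots,f_\nu$ to the section $f_0\wedge\dots\wedge f_\nu$, and products to products, gives an isomorphism $M^{(m)}\cong H^0(Z_n,\mathcal O(m))$ \cite{H01}, \cite[Theorem 2.2]{H02}.
\item[(H3)] We have $AC_n^{(m)}(q,t)=\sum_{\mu\vdash n}R_\mu$ \cite{GH,H98,H02}, where
$$R_\mu=\frac{(1-q)(1-t)\big(\prod q^{a'}t^{l'}\big)^{m+1}\big(\sum q^{a'}t^{l'}\big)\prod^{\circ}(1-q^{a'}t^{l'})}{\prod(q^a-t^{l+1})(t^l-q^{a+1})}.$$
Here the sums and products run over the cells of $\mu$, which have arm $a$, leg $l$, coarm $a'$, and coleg $l'$. The product $\prod^\circ$ omits the cell with $a'=l'=0$.
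\end{itemize}

\begin{prop}\label{prop:inj}
The map $\varphi:M^{(m)}\to\C[a_1,\dots,a_\nu]$ is injective. Hence $\dim M^{(m)}_{d_1,d_2}\le p_n(d_2,k)$, where $k=N-d_1-d_2$.
\end{prop}
\begin{proof}
The section $1\wedge x\wedge\dots\wedge x^\nu$ is nonzero exactly on the open subset of $Z_n$ formed by the ideals $(x^n,y-Y(x))$. By \eqref{eq:phi}, $\varphi$ is restriction to this subset, followed by division by the $m$-th power of that section. So $\varphi$ is injective by (H1) and (H2). It sends $M^{(m)}_{d_1,d_2}$ into the span of the monomials of degree $d_2$ and weight $k+d_2$. Subtracting $1$ from each index shows that there are $p_n(d_2,k)$ such monomials.
\end{proof}

For $m=1$ this is the injectivity of $\bar\varphi$ conjectured in \cite[Conjecture 48]{LL}.

\begin{lem}\label{lem:missing}
No monomial divisible by $a_\nu^m$ and of degree greater than $m$ lies in the image of $\varphi$.
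\end{lem}
\begin{proof}
The image is closed under partial derivatives, so it is enough to exclude the monomials $a_\nu^ma_j$. These have degree $m+1$ and weight greater than $m\nu$. We show that every element of the image with such a degree and weight vanishes at $a_1=\dots=a_\nu=1$.

Let $[D_1]\cdots[D_m]$ have $y$-degree $m+1$, and suppose that its image is nonzero at this point. We must show that its codegree is at most $m\nu$. Let $D$ be one of the $D_i$, with $e$ mixed elements of $x$-exponents $p_1,\dots,p_e$. By \eqref{eq:phi}, the pure elements of $D$ are among $x,\dots,x^\nu$. If $x^{i_1},\dots,x^{i_e}$ are the missing ones, then
$$s([D])=\sum_ji_j-\sum_jp_j\le e\nu.$$
So we are done if the $D_i$ have at most $m$ mixed elements in all.

Otherwise they have exactly $m+1$, each of $y$-degree one, and some $D$ contains $yx^p$ and $yx^{p'}$ with $p<p'$. At our point,
$$Yx^p-Yx^{p'}\equiv x^{p+1}+\dots+x^{p'}\pmod{x^{\nu+1}}.$$
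The determinant \eqref{eq:phi} is nonzero, so this difference is not in the span of the pure columns. Hence some $i_j\le p'$, and $s([D])\le(e-1)\nu$ for this factor. Again the total codegree is at most $m\nu$.
\end{proof}

The \emph{degree} of a rational function in $q,t$ is the total degree of its numerator minus that of its denominator.

\begin{lem}\label{lem:degree}
If $\mu\vdash n$ is neither a row nor a column, then $\deg R_\mu\le N-m(n-2)$.
\end{lem}
\begin{proof}
Put $h=\sum(a+l)=\sum(a'+l')$ and $c=\max(a'+l')$. The numerator of $R_\mu$ has degree $(m+2)h+c+2$. A cell contributes $2\max(a,l)+1+\chi(a=l)$ to the degree of the denominator, where $\chi$ is $1$ for a true statement and $0$ otherwise. Hence
$$\deg R_\mu=mh+c-(n-2)+\sum\big(2\min(a,l)-\chi(a=l)\big).$$
The number of pairs of cells in different rows and different columns is
$$\pi=\binom n2-h=\sum al+\sum a'l'.$$
Let $a_0,l_0\ge1$ be the arm and leg of the cell with $a'=l'=0$. There are $n-1-a_0-l_0$ cells with $a'l'\ge1$, and $a_0l_0\ge a_0+l_0-1$. So $\pi\ge n-2$.

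Put $\theta=al-2\min(a,l)+\chi(a=l)$ for each cell. Checking the cases $\min(a,l)=0$, $\min(a,l)=1$, and $\min(a,l)\ge2$ shows that $\theta\ge0$. Removable cells have $\theta=1$. We claim that
\begin{equation}\label{eq:theta}
\sum\theta+\sum a'l'\ge c.
\end{equation}
Choose a cell with $a'+l'=c$; it is removable. If it has $a',l'\ge1$, then it alone contributes $1+a'l'\ge c$. Otherwise $c=\max(a_0,l_0)$ and $\mu$ is not a rectangle. In that case two removable cells contribute at least $2$, and the cell with arm $a_0$ and leg $l_0$ contributes at least $c-2$. This proves \eqref{eq:theta}. It follows that
$$\deg R_\mu\le mh+\pi-(n-2)=N-(m-1)\pi-(n-2)\le N-m(n-2).\qedhere$$
\end{proof}

\begin{prop}\label{prop:strings}
If $0\le k<m(n-2)$, then the part of $AC_n^{(m)}(q,t)$ of degree $N-k$ is
$$\sum_{\rho\vdash k,\ \rho_1\le n-2}\ \ \sum_{i=\ell(\rho)}^{N-k-\ell(\rho)}q^{N-k-i}t^i,$$
where $\ell(\rho)$ is the number of parts of $\rho$.
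\end{prop}
\begin{proof}
In (H3), replace $(q,t)$ by $(\tau q,\tau t)$ and expand each term in decreasing powers of $\tau$, with coefficients in $\Q(q,t)$. By Lemma \ref{lem:degree}, only the row and the column contribute to $\tau^{N-k}$. For the row, cancellation gives
$$R_{(n)}=q^N\prod_{j=0}^{n-2}\big(1-(t/q)q^{-j}\big)^{-1},$$
and $R_{(1^n)}$ is obtained by exchanging $q$ and $t$. So the coefficient of $\tau^{N-k}$ is
$$\sum_{\rho\vdash k,\ \rho_1\le n-2}\frac{q^{N-k-\ell(\rho)+1}t^{\ell(\rho)}-t^{N-k-\ell(\rho)+1}q^{\ell(\rho)}}{q-t}.$$
Since $(n-3)(n-4)\ge0$, we have $N\ge3m(n-2)>3k$. Thus $\ell(\rho)\le k\le N-k-\ell(\rho)$, and each quotient equals the stated inner sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Exchanging $x$ and $y$ if necessary, assume $\delta=d_2$. Proposition \ref{prop:inj} gives the inequality. Equality holds in the following three cases.
\begin{itemize}
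\item If $k>\delta(n-2)$, then $p_n(\delta,k)=0$.
\item If $\delta\le m$ and $k\le\delta(n-2)$, then the codegree $k+\delta$ is at most $m(n-1)$, and Theorem \ref{thm:basis} applies.
\item If $k<m(n-2)$, then by Proposition \ref{prop:strings} the dimension counts the partitions $\rho\vdash k$ with $\rho_1\le n-2$ and $\ell(\rho)\le\delta$.
\end{itemize}
In the remaining case, $\delta>m$ and $0\le k-m(n-2)\le(\delta-m)(n-2)$. Then some monomial of degree $\delta$ and weight $k+\delta$ is divisible by $a_\nu^m$. By Lemma \ref{lem:missing} it is not in the image of $\varphi$, so the inequality is strict.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
If $1\le k\le n-2$, then $p_n(\delta,k)=p(\delta,k)$, and $k<m(n-2)$ because $m\ge2$. So Theorem \ref{thm:B} gives equality. If $k\ge n-1$, then the one-part partition $(k)$ shows that $p_n(\delta,k)<p(\delta,k)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:A}]
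Setting $t_2=\dots=t_r=0$ reduces both sides to the case $r=1$. By Proposition \ref{prop:inj} and Lemma \ref{lem:missing}, applied to $a_\nu^ma_1$, the coefficient of $q^{m\nu+1}t_1^{m+1}$ is strictly smaller on the left than on the right.
\end{proof}

\section{Conjectures}
For $r\ge2$, Theorem \ref{thm:A} is sharp in terms of the degree in $x$. We have not proved the corresponding sharp statement in terms of total degree, which would extend Proposition \ref{prop:strings}. Define integers $c_{k,\lambda}$ by
$$\prod_{c=1}^r\prod_{j=1}^{n-2}(1-t_cu^j)^{-1}=\sum_{k,\lambda}c_{k,\lambda}\,u^k\,s_\lambda(t_1,\dots,t_r).$$

\begin{conj}
For all $r\ge1$ and $0\le k<m(n-2)$, the part of $AC_n^{(m)}(q,t_1,\dots,t_r)$ of total degree $N-k$ is
$$\sum_\lambda c_{k,\lambda}\,s_{(N-k-|\lambda|,\lambda)}(q,t_1,\dots,t_r).$$
\end{conj}

Proposition \ref{prop:strings} proves this for $r=1$. For every $r$, Corollary \ref{cor:schur} shows that the multiplicities are as predicted whenever $k+|\lambda|\le m(n-1)$.

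\end{document}
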